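\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathbb M}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

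\title{Which Moufang sets are structurable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boelaert, De Medts and Stavrova showed that, in characteristic different from $2$ and $3$, finite-dimensional structurable division algebras give Moufang sets, and that all Moufang sets of algebraic groups of relative rank one are obtained in this way. We remove the assumption on the dimension, and we prove the converse for abstract groups. In characteristic $0$, a rank one group with a faithful module of finite length, of any dimension, comes from a structurable division algebra; there is a similar result in characteristic $p\geq5$. A proper Moufang set with linear little projective group, and without elements of order $2$ or $3$ in its root groups, comes from a structurable division algebra if and only if its root groups are nilpotent.

We also construct a proper Moufang set whose root groups are free of infinite rank. This disproves the conjecture that proper Moufang sets have nilpotent root groups.
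\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Moufang set} consists of a set and a conjugacy class of permutation groups on it, the root groups, one for each point, which fix that point and act regularly on the others. They generate a doubly transitive group, the little projective group. If this group is not sharply doubly transitive, the Moufang set is \emph{proper}.

De Medts and Weiss \cite{DW} attached a Moufang set to every Jordan division algebra. Boelaert, De Medts and Stavrova \cite[Theorems 5.1.6 and 5.2.1]{BDS} attached a Moufang set $\M(\A)$ to every finite-dimensional structurable division algebra $\A$ of characteristic $\neq2,3$. They proved that this accounts for all algebraic groups of relative rank one in these characteristics. They also observed that structurable division algebras account for all known proper Moufang sets whose root groups have no elements of order $2$ or $3$. We investigate how far this observation is a theorem.

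We first show that $\M(\A)$ exists for $\A$ of arbitrary dimension (Theorem~\ref{th:A}), and we call the resulting Moufang sets \emph{structurable}. The new point is characteristic $5$, where one has to know that certain exponentials are automorphisms. In \cite{BDS}, and in its sequel \cite{St}, this is deduced from the classification of finite-dimensional simple Lie algebras. We give a direct argument.

Our main results are two converses in which no algebraic group is given. The first concerns modules of finite length, that is, modules on which a root group stabilizes a finite flag and acts trivially on its factors. In characteristic $0$, and in characteristic $p$ for lengths up to $p/2$, \emph{a rank one group with a faithful module of finite length is structurable} (Theorem~\ref{th:B}). Nothing is assumed about the dimension of the module, the nilpotency class of the root groups, or properness. This characterizes the structurable Moufang sets in characteristic $0$ and $p\geq11$; a variant for Lie algebras also covers $p=5,7$. Modules of length $2$ were treated by Timmesfeld \cite{Ti} and modules of length $3$ by Gr\"uninger \cite{Gr1}, in both cases with results in small characteristic as well. Gr\"uninger proposed the study of modules of small length as a step towards the classification of rank one groups. For abelian root groups he has also obtained a result under a finite-dimensionality assumption \cite{Gr2}.

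The second converse needs no bound on the length. Consider a proper Moufang set whose root groups have no elements of order $2$ or $3$, and whose little projective group is linear over some field. We show that \emph{it is structurable if and only if its root groups are nilpotent}, and that it then comes from an algebraic group (Theorem~\ref{th:C}).

It has been conjectured that the root groups of a proper Moufang set are always nilpotent; see \cite[Remark 1.1.4]{BDS} and \cite[\S2]{Gr2}. We show that this is false, even for linear groups: \emph{there is a proper Moufang set whose little projective group and root groups are free} (Theorem~\ref{th:D}). So the observation of \cite{BDS} does not extend to all proper Moufang sets.

We do not settle the case of nilpotent root groups in the absence of a suitable module \cite[Conjecture 1.2]{Gr1}, which is open even for abelian root groups. Nor do we treat characteristics $2$ and $3$, for which we refer to \cite{BDSm,Sm}.

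\subsection*{Organization of the paper}
Section~\ref{se:1} collects the facts we need about rank one groups and their modules. In Section~\ref{se:2} we construct $\M(\A)$. Section~\ref{se:3} is the core of the paper: we find an inner ideal in a suitable Lie algebra, use it to produce a $5$-grading, and recognize the root groups as exponentials. In Section~\ref{se:4} we apply this to linear groups. Section~\ref{se:5} contains the example with free root groups, and can be read directly after Section~\ref{ss:def}.

\section{Moufang sets and rank one groups}\label{se:1}

\subsection{Definitions and basic properties}\label{ss:def}
Groups act on the left. For background, see \cite{DS,Ti}.

\begin{definition}
A \emph{rank one group} is a group $G$ acting on a set $X$, $|X|\geq3$, and generated by subgroups $U_x$ ($x\in X$), such that $U_x$ fixes $x$, acts regularly on $X\setminus\{x\}$, and satisfies $gU_xg^{-1}=U_{gx}$ for all $g\in G$. Unlike \cite{Ti}, we do not require the $U_x$ to be nilpotent. Their images in $\operatorname{Sym}(X)$ form a Moufang set $\M(G)$. Every Moufang set arises in this way, from its little projective group.
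\end{definition}

\begin{notation}
Fix distinct points $\infty,0\in X$ and put
\[ A=U_\infty,\qquad B=U_0,\qquad P=G_\infty,\qquad H=G_{\infty,0}, \]
so that $P=A\rtimes H$. For $1\neq a\in A$, let $\mu_a$ be the unique element of $BaB$ interchanging $0$ and $\infty$. By uniqueness, $\mu_{a^{-1}}=\mu_a^{-1}$ and $h\mu_ah^{-1}=\mu_{hah^{-1}}$ for $h\in H$. If $\mu$ is any element interchanging $0$ and $\infty$, then $G=P\cup A\mu P$.
\end{notation}

\begin{lemma}\label{le:normal}
\begin{enumerate}[\rm(i)]
\item The kernel of $G$ on $X$ is $Z(G)$. A non-central normal subgroup $N$ is transitive and satisfies $G=NA$.
\item $G$ is not locally nilpotent.
\item If $A$ is nilpotent of class $c$, then $R=\gamma_{c+1}(G)$ is non-central and lies in every non-central normal subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel normalizes each $U_x$ and meets it trivially, so it is central. Conversely, a doubly transitive permutation group of degree at least $3$ has trivial center. A non-central normal subgroup $N$ is transitive by primitivity, so $NA$ contains all $U_x$. This proves (i). Maximal subgroups of a locally nilpotent group are normal, and $P$ is maximal but not normal. This proves (ii), and (iii) follows.
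\end{proof}

\subsection{Modules of finite length}
\begin{quote}\em
From now on $p$ is $0$ or a prime $\geq5$, and $\FF$ is the prime field of characteristic $p$. Modules are $\FF G$-modules of arbitrary dimension.
\end{quote}

Let $I_A$ and $I_B$ be the augmentation ideals of $\FF A$ and $\FF B$. The \emph{length} of a module $V$ is the least $n$ with $I_A^nV=0$. We call it \emph{admissible} if it is finite, and at most $p$ when $p>0$.

Suppose that $G\leq\GL(V)$ and that the length is admissible. Then $\log a\in\End(V)$ is defined for $a\in A$. Let $\fa$ and $\fb$ be the $\FF$-spans of $\log A$ and $\log B$. By the Mal'cev and Lazard correspondences \cite[Chapters 9, 10]{Kh}, $\fa$ is a nilpotent Lie algebra, and
\begin{equation}\label{eq:malcev}
\text{for each $D\in\fa$ there is an integer $m\geq1$ with $\exp(mD)\in A$,}
\end{equation}
where we take $m=1$ if $p>0$. The associative algebra generated by $\fa$ is the image of $I_A$.

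The next lemma is an analogue of a familiar property of finite groups of Lie type in their defining characteristic.

\begin{lemma}\label{le:irr}
Let $V$ be a non-trivial irreducible module of finite length. Let $W_x$ be the space of fixed points of $U_x$, and put $W=W_\infty$, $W'=W_0$.
\begin{enumerate}[\rm(i)]
\item $W$ is an irreducible $H$-module, $W'\subseteq I_BV$, and $V=W\oplus I_BV=\FF A\cdot W'$.
\item The map $x\mapsto W_x$ is injective.
\item Let $\pi\colon V\to W$ be the projection along $I_BV$. For $1\neq a\in A$, the map $\pi a\colon W'\to W$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G=P\cup A\mu P$, every non-zero $H$-submodule $Y\subseteq W$ satisfies
\begin{equation}\label{eq:Y}
V=Y+\FF A\cdot\mu Y .
\end{equation}
Let $W_1\subseteq W\cap I_AV$ be the last non-zero term of the series $I_A^jV$. By \eqref{eq:Y}, $V=\mu W_1+I_AV$, and hence $V=W_1+I_BV$. An element of $W_1\cap I_BV$ lies in $\bigcap_x[U_x,V]$, which is a proper submodule. So $V=W_1\oplus I_BV$.

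Put $Y=W\cap I_BV$. If $Y\neq0$, then $\mu Y\subseteq I_AV$, so \eqref{eq:Y} gives $V=Y+I_AV$. Then $I_AV=I_A^2V$, so $I_AV=0$, a contradiction. Thus $W=W_1$, $W'\subseteq I_BV$ and $V=W'\oplus I_AV$. It follows that $V=\FF A\cdot W'$. Moreover, \eqref{eq:Y} now forces $\mu Y=W'$ for every non-zero $H$-submodule $Y\subseteq W$. This proves (i).

In particular $W\neq W'$, and (ii) follows by double transitivity. Finally, $B$ acts trivially on $W'$ and on $V/I_BV$. So $\pi a$ agrees with $\mu_a$ on $W'$, which gives (iii).
\end{proof}

\section{Moufang sets from structurable division algebras}\label{se:2}

A \emph{structurable algebra} over a field of characteristic $p$ is a unital algebra $\A$ with involution in which the operators $V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$ satisfy
\[ [V_{x,y},V_{z,u}]=V_{V_{x,y}z,u}-V_{z,V_{y,x}u}. \]
We allow infinite dimension. It is a \emph{division algebra} if for every $x\neq0$ there is a $y$ with $V_{x,y}=\mathrm{id}$.

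Allison's Lie algebra $L=K(\A)=\bigoplus_{i=-2}^2L_i$ (see \cite{Al}, \cite[\S3]{AF}) has the following properties. It is generated by $L_1$ and $L_{-1}$, which are copies of $\A$. The space $L_0\subseteq\End(L_1)$ is spanned by the operators $[x_+,y_-]=V_{x,y}$; in particular it acts faithfully on $L_1$. The element $\zeta=V_{1,1}$ is a \emph{grading element}, that is, it acts on $L_i$ as multiplication by $i$. Thus $\A$ is a division algebra if and only if
\begin{equation}\label{eq:div}
\text{for each non-zero $x\in L_1$ there is a $y\in L_{-1}$ with $[x,y]=2\zeta$.}
\end{equation}

For any $5$-graded Lie algebra $L$ we write $\exp D=\sum_{i\leq4}D^i/i!$ and
\[ U_+=\exp\ad(L_{>0}),\qquad U_-=\exp\ad(L_{<0}). \]
These are subgroups of $\GL(L)$ by the Campbell--Hausdorff formula, since products of five operators of positive degree vanish.

\begin{theorem}\label{th:A}
Let $\A$ be a structurable division algebra of arbitrary dimension over a field of characteristic $\neq2,3$. Then $U_+$ and $U_-$ consist of automorphisms of $K(\A)$, and they are root groups of a rank one group $G(\A)=\langle U_+,U_-\rangle$. The $\FF G(\A)$-module $K(\A)$ is irreducible of length at most $5$.
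\end{theorem}

We put $\M(\A)=\M(G(\A))$. In finite dimension this is the Moufang set of \cite{BDS}.

\subsection{Algebraicity}

\begin{lemma}\label{le:sl2}
Let $L$ be a $5$-graded Lie algebra with grading element $\zeta$. Let $x\in L_1$ and $y\in L_{-1}$ satisfy $[x,y]=2\zeta$, and put $E=\ad x$, $F=\ad y$.
\begin{enumerate}[\rm(i)]
\item $L$ is a direct sum of standard $\mathfrak{sl}_2$-modules of highest weights $0$, $2$ and $4$. In particular, $E^4\colon L_{-2}\to L_2$ is bijective and $F$ is injective on $L_{>0}$.
\item $\exp E$ and $\exp F$ are automorphisms of $L$.
\item The automorphism $w=\exp(E)\exp(-F)\exp(E)$ reverses the grading, $w^2=1$ and $wE=-Fw$. For $t\in L_{-2}$ we have $Fwt=\frac16E^3t$ and $wE^2t=E^2t$. If $D\in L_0$ and $wD=-D$, then $EFD=2D$ and $E^2D=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The operator $FE$ acts on $L_{-2}$ as $4$, so $L_{-1}=EL_{-2}\oplus\ker F|_{L_{-1}}$. It acts on these two summands as $6$ and $2$, so $L_0=EL_{-1}\oplus\ker F|_{L_0}$. By symmetry, $EF$ is invertible on $L_1$ and on $L_2$. The claim now follows by the usual argument with lowest weight vectors.

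(ii) Put $E^{(i)}=E^i/i!$ for $i\leq4$ and $E^{(i)}=0$ for $i\geq5$. On $L_j$ we have
\[ [F,E^{(i)}]=-(2j+i-1)E^{(i-1)}\qquad(i\geq1). \]
This is standard for $i\leq4$. It also holds for $i=5$, because $E^{(4)}$ vanishes on $L_j$ unless $j=-2$. Put
\[ \delta_m(a,b)=\sum_{i+i'=m}[E^{(i)}a,E^{(i')}b]-E^{(m)}[a,b]. \]
For $a\in L_j$ and $b\in L_l$ we obtain
\[ F\delta_m(a,b)=\delta_m(Fa,b)+\delta_m(a,Fb)-(2j+2l+m-1)\delta_{m-1}(a,b). \]
By the Leibniz rule, $\delta_m=0$ for $m\leq4$. For $m\geq5$ we use induction on $m$, and then on $j+l$. The right hand side vanishes by induction, while $\delta_m(a,b)\in L_{j+l+m}\subseteq L_{>0}$. By (i), $\delta_m(a,b)=0$. So $\exp E$ is an automorphism, and by symmetry so is $\exp F$.

(iii) These formulas can be read off in the three standard modules. Note that $w$ acts as $-1$ on the zero weight space only for highest weight $2$.
\end{proof}

If $s\in L_{\pm2}$, then $(\ad s)^3=0$, so $\exp\ad s$ is an automorphism by the Leibniz rule.

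\subsection{One-invertibility}
In this subsection $L=K(\A)$, where $\A$ is a division algebra. By \eqref{eq:div} and Lemma~\ref{le:sl2}, $U_+\leq\Aut(L)$. Conjugating by $w$, we see that $U_-\leq\Aut(L)$, and that every statement remains true when the grading is reversed.

\begin{lemma}\label{le:skew}
For each non-zero $s\in L_2$ there is an $\hat s\in L_{-2}$ with $[s,\hat s]=\zeta$. The maps $\ad s\colon L_{-1}\to L_1$ and $\ad\hat s\colon L_1\to L_{-1}$ are inverse to each other.
\end{lemma}
\begin{proof}
Put $S=\ad s$. Let $0\neq y\in L_{-1}$. Since $(\ad y)^4s\neq0$, we have $z=Sy\neq0$. So $S$ is injective on $L_{-1}$. Comparing the components of degree $4$ in
\[ \ad(y+z)^4=\exp(S)(\ad y)^4\exp(-S) \]
gives $(\ad z)^4=\frac14S^2(\ad y)^4S^2$. Hence $S^2\colon L_{-2}\to L_2$ is bijective. Choose $\hat s$ with $S^2\hat s=-2s$, and put $\hat S=\ad\hat s$ and $h=[s,\hat s]$.

The element $h$ acts as $S\hat S$ on $L_1$ and as $-\hat SS$ on $L_{-1}$. So $[h,s]=2s$ gives $S\hat SS=S$ on $L_{-1}$, whence $\hat SS=1$ there. As $\hat S$ is injective on $L_1$, also $S\hat S=1$ on $L_1$. By faithfulness, $h=\zeta$.
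\end{proof}

The equations \eqref{eq:AF} below are those of Allison and Faulkner \cite[Theorem 13]{AF}. Our solution is a Lie-theoretic form of Faulkner's solution in \cite[Lemma 3.3.1]{BDS}.

\begin{proposition}\label{pr:inv}
For $1\neq g\in U_+$, some element of $U_-gU_-$ reverses the grading.
\end{proposition}
\begin{proof}
The group $U_-$ is transitive on $\zeta+L_{<0}$. So it suffices to show that $g(\zeta+L_{<0})$ meets $-\zeta+L_{<0}$. Write $g=\exp(E)\exp(S)$, where $E=\ad x$, $S=\ad s$, $x\in L_1$, $s\in L_2$. If $x=0$, use the element $\zeta-2\hat s$. If $s=0$, use $\zeta-y$, with $y$ as in \eqref{eq:div}. Assume now that $x,s\neq0$, and let $F$ and $w$ be as in Lemma~\ref{le:sl2}.

We look for $v\in L_{-1}$ and $t\in L_{-2}$ such that
\begin{equation}\label{eq:AF}
Ev=2\zeta+[s,t],\qquad Sv=-\tfrac1{12}E^3t,\qquad E^3v=0 .
\end{equation}
These equations imply that
\[ \exp(S)\bigl(\zeta-v-\half Et+t\bigr)+\exp(-E)\bigl(\zeta+v-\half Et-t\bigr)=0, \]
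which proves the proposition. Indeed, the components of negative degree cancel, and those of degree $0$, $1$ and $2$ are
\begin{gather*}
2\zeta+St-Ev,\qquad -Sv-\tfrac1{12}E^3t+\half E(Ev-2\zeta-St),\\
-2s+\half S^2t+\tfrac1{24}E^4t-\tfrac16E^3v .
\end{gather*}
The first two vanish by \eqref{eq:AF}. For the last one, apply $S$ to the first equation of \eqref{eq:AF} and use $SE=ES$.

We claim that $r=w\hat s-s\neq0$. Suppose otherwise, and put $z=x+Fs\in L_1$. Then $Ez=4s\neq0$. We compute
\begin{gather*}
[Fs,\hat s]=F\zeta=y,\qquad [Fs,E\hat s]=Ey-[4s,\hat s]=-2\zeta,\\
E^2\hat s=wE^2\hat s=F^2s .
\end{gather*}
Hence $[z,\hat s]=E\hat s+y$ and $[z,[z,\hat s]]=E^2\hat s+2\zeta-2\zeta-F^2s=0$. This contradicts the injectivity of $(\ad z)^4$ on $L_{-2}$.

Put $t=2\hat r$ and $D=[w\hat s,t]=2\zeta+[s,t]$. For $a\in L_2$, let $\lambda_a=(\ad a)w\in\End(L_1)$. If $b\in L_{-2}$, then $[a,b]$ acts on $L_1$ as $\lambda_a\lambda_{wb}$. So $\lambda_{w\hat s}=\lambda_s^{-1}$ and $\lambda_{wt}=2(\lambda_s^{-1}-\lambda_s)^{-1}$, and these two operators commute. Therefore $D$ and $[wt,\hat s]=-wD$ act in the same way on $L_1$, and so they are equal.

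Put $v=\half FD$. By Lemma~\ref{le:sl2}(iii), $Ev=D$ and $E^3v=0$. Finally, $v=-\half[\hat s,Fwt]$, so Lemma~\ref{le:skew} gives $Sv=-\half Fwt=-\frac1{12}E^3t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $1\neq g\in U_+$, and let $bgb'$ reverse the grading, with $b,b'\in U_-$. Then $gU_-g^{-1}=b^{-1}U_+b$. Together with the symmetric statement, this gives
\[ X:=\{U_+\}\cup\{gU_-g^{-1}\mid g\in U_+\}=\{U_-\}\cup\{bU_+b^{-1}\mid b\in U_-\}. \]
It also shows that no element $1\neq g\in U_+$ normalizes $U_-$. So $G(\A)$ is a rank one group on $X$.

The length of $L$ is clearly at most $5$. A non-zero submodule is stable under $\ad L_{\pm1}$, so it is an ideal of the Lie ring $L$. It is stable under $\ad\zeta$, hence graded, and by faithfulness it meets some $L_i$ with $i\neq0$. By \eqref{eq:div} and Lemma~\ref{le:skew} it contains $\zeta$, so it equals $L$.
\end{proof}

\section{Structurable division algebras from modules of finite length}\label{se:3}

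The aim of this section is the following characterization.

\begin{theorem}\label{th:B}
Let $G$ be a rank one group satisfying one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $G$ has a faithful module of finite length $n$, where $2n\leq p$ if $p>0$.
\item $G\leq\Aut(L)$ for a Lie algebra $L$ over $\FF$, the module $L$ is irreducible of admissible length, and $\log A$ consists of inner derivations.
\end{enumerate}
Then $\M(G)\cong\M(\A)$ for a structurable division algebra $\A$ of characteristic $p$. Conversely, every $G(\A)$ satisfies {\rm(b)}, and it satisfies {\rm(a)} unless $p\in\{5,7\}$.
\end{theorem}

The converse is contained in Theorem~\ref{th:A}. To recognize $K(\A)$, we use the following result on Kantor pairs, which involves no finiteness assumption. We state it in terms of the standard graded embedding.

\begin{theorem}[{\cite[Corollary 15 and p.~541]{AF}}]\label{th:AF}
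Let $L$ be a $5$-graded Lie algebra over a field $k$ of characteristic $\neq2,3$. Assume that $L$ has trivial center and a grading element, is generated by $L_{\pm1}$, and satisfies $U_\pm\leq\Aut(L)$. If for some $x\in L_1$ an element of $U_-\exp(\ad x)U_-$ reverses the grading, then $L$ is graded-isomorphic to $K(\A)$ for a structurable $k$-algebra $\A$.
\end{theorem}

\subsection{Finding an inner ideal}
The next lemma plays the role of Kostrikin's descent lemma \cite{Ko} and of its refinement in \cite{GG}.

\begin{lemma}\label{le:conic}
Let $k\geq1$, with $k<p$ if $p>0$. Let $D$ act on vector spaces $M_1,\dots,M_4$ with $D^{k+1}=0$. Let $T\colon M_1\times M_2\times M_3\to M_4$ be trilinear, with $e^{tD}T(x,y,z)=T(e^{tD}x,e^{tD}y,e^{tD}z)$ identically in $t$. Then
\[ T(D^kM_1,M_2,D^kM_3)\subseteq D^kM_4,\qquad T(D^kM_1,\ker D^k,D^kM_3)=0 . \]
\end{lemma}
\begin{proof}
Let $\ell$ be a linear form on $M_4$. Let $\varphi$ be the homogeneous component of degree $2k$ of the polynomial $\ell\,T(e^{t_1D}x,e^{t_2D}y,e^{t_3D}z)$. It has degree at most $k$ in each $t_i$, and $\varphi(t_1+t,t_2+t,t_3+t)$ has degree at most $k$ in $t$. So $\varphi$ vanishes to order at least $k$ at each of the points
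\[ (1:0:0),\quad(0:1:0),\quad(0:0:1),\quad(1:1:1). \]
If $\ell(D^kM_4)=0$, or if $D^ky=0$, then one of these orders is at least $k+1$. In that case B\'ezout's theorem shows that $\varphi$ vanishes on each of the infinitely many smooth conics over $\overline\FF$ through the four points. Hence $\varphi=0$. Its coefficient of $t_1^kt_3^k$ is $\ell\,T(D^kx,y,D^kz)/(k!)^2$, and both claims follow.
\end{proof}

\begin{lemma}\label{le:inner}
Let $G\leq\Aut(L)$ act with admissible length on a non-zero Lie algebra $L$, and suppose that $\fa$ consists of derivations. Then there is a non-zero subspace $M$, fixed pointwise by $A$, with $[[M,L],M]\subseteq M$.
\end{lemma}
\begin{proof}
For $D\in\fa$, the map $e^{tD}$ preserves the bracket identically in $t$. This is clear if $p=0$. If $p>0$, then by the Leibniz rule the defect involves only $t^p,\dots,t^{2p-2}$. It vanishes for all $t\in\FF_p$, by \eqref{eq:malcev}, and these monomials are linearly independent as functions on $\FF_p$.

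Consider the $A$-equivariant maps $f\colon L\to L$ whose image $M$ is non-zero and satisfies
\[ [[M,L],M]\subseteq M,\qquad [[M,\ker f],M]=0 . \]
The identity is one of them. Choose $f$ such that the $A$-module $M$ has minimal length, and suppose that $\fa M\neq0$. Since $\fa$ is nilpotent, some $D\in\fa$ induces a non-zero central element in the image of $\fa$ in $\End(M)$. Let $k\geq1$ be maximal with $D^kM\neq0$.

Apply Lemma~\ref{le:conic} to $T(x,y,z)=[[x,y],z]$, with $M_1=M_3=M_4=M$ and $M_2=L/\ker f\cong M$. It shows that $D^kf$ is again one of our maps. Its image lies in $I_AM$ and so has smaller length, a contradiction.
\end{proof}

\subsection{Recognizing the grading}

\begin{proposition}\label{pr:rec}
Let $G\leq\Aut(L)$ be a rank one group acting irreducibly, and with admissible length, on a Lie algebra $L$ over $\FF$. Suppose that $\fa$ consists of derivations and contains a non-zero inner derivation. Then there are a structurable division algebra $\A$ and an isomorphism $L\cong K(\A)$ taking $A$ to $U_+$ and $B$ to $U_-$.
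\end{proposition}
\begin{proof}
The center of $L$ is a proper submodule, so it is zero. We identify $L$ with $\ad L$, and we use the notation of Lemma~\ref{le:irr}. The non-zero $A$-submodule $\fa\cap L$ meets $W$. Since $W$ is $H$-irreducible, $W\subseteq\fa$. In particular $W$ is abelian. Likewise $W'\subseteq\fb$.

\smallskip\noindent\emph{Step 1. For $0\neq e\in W$, we have $(\ad e)^2L=W$ and $(\ad e)^3=0$, and $(\ad e)^2\colon W'\to W$ is bijective.}

Let $M\subseteq W$ be as in Lemma~\ref{le:inner}, and let $0\neq e\in M$. Then $(\ad e)^2L\subseteq M$ and $(\ad e)^3=0$. After scaling $e$, we may assume that $z=\exp\ad e\in A$. For $f\in W'$, both $f$ and $[e,f]=-(\ad f)e$ lie in $I_BL$. Hence $\pi zf=\half(\ad e)^2f$. By Lemma~\ref{le:irr}(iii), $(\ad e)^2$ maps $W'$ bijectively onto $W$. So $M=W$, and the claim follows. The same holds with $W$ and $W'$ interchanged.

\smallskip\noindent\emph{Step 2. $L$ has a $5$-grading with $L_2=W$ and $L_{-2}=W'$.}

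Let $0\neq e\in W$. Choose $f\in W'$ with $(\ad e)^2f=-2e$, and put $h=[e,f]$. Then $[h,e]=2e$ and $[h,f]\in W'$. Moreover
\[ (\ad e)^2[h,f]=[h,(\ad e)^2f]-4(\ad e)^2f=4e, \]
so $[h,f]=-2f$ by Step~1. Put $E=\ad e$ and $F=\ad f$. Since $E^3=F^3=0$ and $p\notin\{2,3\}$, Jacobson's theorem \cite{Ja} shows that $L$ is a direct sum of standard $\mathfrak{sl}_2$-modules of dimension at most $3$. Let $L_i$, $|i|\leq2$, be the eigenspaces of $\ad h$. Then $L_2=E^2L=W$ and $L_{-2}=W'$.

The space $[L_2,L_1+L_2]$ lies in $\ker E$ and has weights $3$ and $4$, whereas $\ker E$ has only weights $0,1,2$. So this space is zero, also when $p=5$. The same applies in negative degrees, so we have a $\ZZ$-grading.

The filtration $L_{\geq i}$ is determined by $W$. Indeed, $L_{\geq0}$ is the normalizer of $W$, $L_{\geq-1}=\{x\mid[W,[W,x]]=0\}$, and $L_{\geq1}=[W,L_{\geq-1}]$. Hence the grading and $h$ are determined by the pair $(W,W')$, and do not depend on $e$. We write $\hat e=f$. Then $e\mapsto\hat e$ is a bijection from $W\setminus\{0\}$ to $W'\setminus\{0\}$, and $\widehat{\lambda e}=\lambda^{-1}\hat e$.

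The automorphism $w_e=\exp(-F)\exp(E)\exp(-F)$ reverses the grading and acts on $L_1$ as $-F$. For $\lambda\in\FF^\times$, the automorphism $t_\lambda=w_{\lambda e}w_e^{-1}$ acts on $L_i$ as $\lambda^i$.

\smallskip\noindent\emph{Step 3. $\exp\ad W\subseteq A$ and $\exp\ad W'\subseteq B$.}

Suppose that $z=\exp E\in A$, and let $b\in B$ satisfy $b\infty=z0$. From $w_eW'=W$ we get $\exp(F)W=zW'=bW$. So $c=\exp(-F)b$ stabilizes $W$. Since $b$ fixes $f$, it commutes with $F$, and $c$ is unipotent. By \eqref{eq:malcev}, choose $m$ with $\exp(mF)\in B$. Then $c^m\in B$ stabilizes $W$, so $c^m=1$ by Lemma~\ref{le:irr}(ii). Hence $c=1$.

By symmetry we conclude that $\exp\ad e\in A$ if and only if $\exp\ad\hat e\in B$. Now let $0\neq e\in W$ be arbitrary, and choose $m$ with $\exp(m\ad e)\in A$. Then $\exp(m^{-1}\ad\hat e)\in B$. So $\exp\ad\hat e\in B$, and therefore $\exp\ad e\in A$.

In particular $w_e\in G$. By Lemma~\ref{le:irr}(ii), $w_e$ interchanges $0$ and $\infty$, and $t_\lambda\in H$.

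\smallskip\noindent\emph{Step 4. $A=U_+$ and $B=U_-$.}

The group $A$ stabilizes $W$, so every $\delta\in\fa$ preserves the filtration. Thus $\delta=\delta_0+\dots+\delta_4$, where $\delta_j$ is a derivation of degree $j$. From
\[ j\delta_j=[\ad h,\delta_j]=-\ad(\delta_jh) \]
we get $\delta_1\in L_1$, $\delta_2\in L_2$ and $\delta_3=\delta_4=0$. The element $t_2$ normalizes $\fa$ and multiplies $\delta_0,\delta_1,\delta_2$ by the distinct scalars $1,2,4$. So each $\delta_j$ lies in $\fa$. For suitable $m$, the element $\exp(m\delta_0)$ lies in $A$ and stabilizes $W'$. Hence $\delta_0=0$.

Thus $\fa=\fa_1\oplus W$ and $\fb=\fb_{-1}\oplus W'$, with $\fa_1\subseteq L_1$ and $\fb_{-1}\subseteq L_{-1}$. Since $L=\FF A\cdot W'$, we have $L_{-1}=[W',\fa_1]$. But $[\hat e,\fa_1]=w_e\fa_1=\fb_{-1}$ for every $e\neq0$. So $\fb_{-1}=L_{-1}$ and $\fa_1=L_1$. Finally, let $x\in L_1$, with $\exp(m\ad x)\in A$. Conjugating by $t_{1/m}$ gives $\exp\ad x\in A$. With Step~3, this proves the claim.

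\smallskip\noindent\emph{Step 5. Conclusion.}

If $L_1=0$, we halve all degrees and put $\zeta=\half h$. Otherwise we put $\zeta=h$. In the latter case $L_1\not\subseteq W$, so $L_1$ is not annihilated by $\fa$. Thus $[L_1,L_1]$ is a non-zero $H$-submodule of $W$, and it equals $W$. In both cases $L$ is generated by $L_{\pm1}$, because the subalgebra generated by $\fa$ and $\fb$ is a submodule.

Let $0\neq x\in L_1$ and $a=\exp\ad x$. The element $\mu_a\in U_-aU_-$ interchanges $W$ and $W'$, so it reverses the grading. By Theorem~\ref{th:AF}, $L\cong K(\A)$ for a structurable algebra $\A$. Moreover, $a(\zeta+u+t)\in-\zeta+L_{<0}$ for some $u\in L_{-1}$ and $t\in L_{-2}$. In degree $0$ this reads $[x,-u-\half[x,t]]=2\zeta$. So \eqref{eq:div} holds, and $\A$ is a division algebra.
\end{proof}

This proves Theorem~\ref{th:B} under condition (b).

\subsection{From modules to Lie algebras}

\begin{lemma}\label{le:red}
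Let $G\leq\GL(V)$ act with admissible length. Let $\fl_0\subseteq\End(V)$ be a $G$-stable Lie subalgebra containing $\fa$. Suppose that $\fl_0$ has admissible length, and that each $a\in A$ acts on it as $\exp(\ad\log a)$. If some element of $H$ induces a non-inner automorphism of $A$, then $\M(G)\cong\M(\A)$ for a structurable division algebra $\A$ such that $K(\A)$ is a subquotient of the module $\fl_0$.
\end{lemma}
\begin{proof}
Let $\fl\subseteq\fl_0$ be the span of the conjugates of $\fa$. Every submodule of $\fl$ is stable under $\ad\fl$. So $\fl$ is a Lie algebra and its submodules are ideals.

Let $R$ be as in Lemma~\ref{le:normal}, and let $\fj=[R,\fl]$ be the span of the elements $rxr^{-1}-x$ with $r\in R$, $x\in\fl$. Since $G=RA$, we have $P=(P\cap R)A$. By hypothesis, $P\cap R$ therefore does not centralize $A$, so $\fa\cap\fj\neq0$. Choose $1\neq z\in A$ with $e=\log z\in\fj$.

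The element $z$ acts trivially on $\fl$ modulo the submodule generated by $e$. By Lemma~\ref{le:normal}(iii), so does $R$. Hence $e$ generates $\fj$, and $\fj$ has a maximal submodule $\fk$. Put $L=\fj/\fk$.

On $\fl/\fj$ the group $G$ acts through $A$. If $L$ were a trivial module, the image of $G$ on $\fl/\fk$ would thus be nilpotent. Then $R$ would act trivially on $\fl/\fk$, which is false. So $L$ is non-trivial. The kernel of $G$ on $L$ is central: otherwise $G$ would act through $A$, and hence trivially, by irreducibility. So the image of $G$ in $\Aut(L)$ is a rank one group with Moufang set $\M(G)$. The logarithms of its root elements are derivations, and that of $z$ is inner and non-zero. Now apply Proposition~\ref{pr:rec}.
\end{proof}

\begin{lemma}\label{le:noninner}
Under condition {\rm(a)} of Theorem~\ref{th:B}, some element of $H$ induces a non-inner automorphism of $A$.
\end{lemma}
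\begin{proof}
Suppose not. Then $H$ also acts on $B$ by inner automorphisms. Let $\Lambda$ be the image of $\FF G$ in the endomorphism ring of the module, taken modulo its prime radical. This radical is locally nilpotent, so by Lemma~\ref{le:normal}(ii) the image of $I_B$ in $\Lambda$ is non-zero. Let $T\neq0$ lie in its last non-zero power. Then $T^2=0$, and $bT=Tb=T$ for $b\in B$. Hence $T$ commutes with $H$.

Choose $1\neq z\in Z(A)$. For integers $t$ that are non-zero in $\FF$, put $\mu_t=\mu_{z^t}$, and let $\mu=\mu_1$. Since $H$ centralizes $z$, it centralizes every $\mu_t$. Write $\mu_t=h_t\mu$ with $h_t\in H$. From $\mu_t\mu_{-t}=1$ we get $h_th_{-t}=\mu^{-2}$. Therefore
\[ Tz^tTz^{-t}T=T\mu_tT\mu_{-t}T=\mu^{-2}\,T\mu T\mu T . \]
The left hand side is a polynomial in $t$ of degree at most $2n-2$, which is less than $p-1$ if $p>0$. So it is constant. Taking $t=0$ gives $T\mu T\mu T=0$.

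Since $G=BH\cup B\mu HB$, each product $TgT$ with $g\in G$ is zero or lies in $T\mu TH$. Hence $T\Lambda T\Lambda T=0$. This is impossible, because $\Lambda$ is semiprime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B} under condition {\rm(a)}]
Let $V$ be the given module. The module $\fl_0=\End(V)$ has length at most $2n-1$, which is admissible. For the same reason $a\in A$ acts on it as $\exp(\ad\log a)$. Now apply Lemmas~\ref{le:noninner} and~\ref{le:red}.
\end{proof}

\section{Linear Moufang sets}\label{se:4}

\begin{theorem}\label{th:C}
Let $\M$ be a proper Moufang set whose root groups contain no elements of order $2$ or $3$. Suppose that its little projective group $G$ embeds in $\GL_N(\Omega)$ for some field $\Omega$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The root groups are nilpotent.
\item $\M$ is structurable.
\item $\M\cong\M(\A)$ for a finite-dimensional structurable division algebra $\A$.
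\item $\M$ is the Moufang set of a simple algebraic group of relative rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
An algebra $\A$ as in (c) is central simple over its center, so (c) implies (d) by \cite[Theorem 4.3.1 and Lemma 5.2.2]{BDS}. The implications (d)$\Rightarrow$(a) and (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. It remains to deduce (c) from (a).

A finite proper Moufang set belongs to $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, a Suzuki group or a Ree group \cite{HKS,Sh}. Our hypothesis leaves only the first two, with $q$ prime to $6$, and these satisfy (c). So assume that $X$ is infinite and that $\Omega$ is algebraically closed. Bars denote Zariski closures.

\smallskip\noindent\emph{Step 1. We may assume that $\overline G\leq\Aut(\GG)$ and $\overline G^\circ=\GG$, where $\GG\neq1$ is semisimple and adjoint.}

Every non-trivial normal subgroup of $G$ is transitive, hence infinite. None of them is solvable. Otherwise $G$ would have a regular abelian normal subgroup $Y$, and $G=YA$ would be sharply doubly transitive. Let $\GG$ be the adjoint group of $\overline G^\circ$ modulo its radical. The kernel of $G\to\Aut(\GG)$ meets $\overline G^\circ$ in a solvable normal subgroup of $G$. So this kernel is finite, hence trivial.

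\smallskip\noindent\emph{Step 2. $\overline P^\circ$ is a proper parabolic subgroup $Q$, with unipotent radical $\overline A^\circ$.}

Since $G=P\cup A\mu P$, finitely many double cosets $\overline A^\circ g\overline P^\circ$ with $g\in G$ cover $G$. One of them is therefore dense in $\GG$. Fix such a $g$.

The maximal torus of the connected nilpotent group $\overline A^\circ$ is normal in $\overline P^\circ$, hence central in it. Suppose that this torus has a non-trivial cocharacter. Let $C$ be the centralizer of the cocharacter in $\GG$, so that $CgC$ is dense. The cocharacter grades $\fg=\operatorname{Lie}(\GG)$. For $x\in\GG$, let $\chi(x)$ be the determinant of
\[ \fg_{>0}\xrightarrow{\ \operatorname{Ad}x\ }\fg\longrightarrow\fg/\fg_{\leq0}\cong\fg_{>0}. \]
The function $\chi(x)\chi(x^{-1})$ is constant on double cosets of $C$, hence on $\GG$. But it equals $1$ at the identity, and it vanishes at a representative of the reflection in a root of positive degree.

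So $\overline A^\circ$ is unipotent. It is non-trivial because $A$ is infinite. In particular, $p=\operatorname{char}\Omega$ is not $2$ or $3$. By Borel and Tits \cite{BT}, there is a parabolic subgroup $Q$ with $\overline A^\circ\leq R_u(Q)$ that is stable under all automorphisms of $\GG$ stabilizing $\overline A^\circ$. Thus $P$ normalizes $Q$, and $\overline P^\circ\leq Q$. By density,
\[ \dim\GG\leq\dim\overline A^\circ+\dim\overline P^\circ\leq\dim R_u(Q)+\dim Q=\dim\GG . \]
Hence $\overline A^\circ=R_u(Q)$ and $\overline P^\circ=Q$, and $R_u(Q)\cap gQg^{-1}$ is finite. So $gQg^{-1}$ is opposite to $Q$. By double transitivity, $Q^-=\mu Q\mu^{-1}$ is opposite to $Q$ as well. From now on put $C=Q\cap Q^-$.

\smallskip\noindent\emph{Step 3. We may assume that $\GG$ is simple, $G\leq\GG$ and $\overline A=R_u(Q)$.}

We have $\overline A=R_u(Q)\rtimes\Gamma$, where $\Gamma$ is the stabilizer of $Q^-$ in $\overline A$, a finite group. The connected group $C$ normalizes $\Gamma$, so it centralizes it. A maximal torus of $C$ is its own centralizer in $\Aut(\GG)$, and therefore contains $\Gamma$. In particular $A\leq\GG$, so $G\leq\GG$. As $\overline A$ is nilpotent, every root of $R_u(Q)$ is trivial on $\Gamma$.

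Project onto a simple factor of $\GG$ not contained in $Q$. The roots of $R_u(Q)$ in this factor span its root lattice, so $\Gamma$ has trivial image. The projection is injective on $G$, since otherwise the dense image of $G$ would be nilpotent by Lemma~\ref{le:normal}.

\smallskip\noindent\emph{Step 4. The grading defined by $(Q,Q^-)$ is a $5$-grading.}

Grade $\fg$ by the sum of the coefficients of the simple roots that are not roots of $C$. Let $d$ be the top degree; then $\fg_i\neq0$ for $1\leq i\leq d$. Since $p\neq2,3$, the group $\gamma_i(R_u(Q))$ is the product of the root groups of degree at least $i$ \cite{ABS}. As $A$ is dense in $R_u(Q)$, there is an element $1\neq z\in\gamma_d(A)$. It preserves degrees modulo $d$.

The element $\mu_z=bzb'$ reverses the grading, and $b,b'\in Q^-$. So $z\fg_{\leq1-d}=b^{-1}\fg_{\geq d-1}$, and this space projects onto $\fg_{d-1}$. But it involves only degrees congruent to $0$ or $1$ modulo $d$. Hence $d\leq2$.

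\smallskip\noindent\emph{Step 5. Conclusion.}

By \cite[Lemma 4.2.4]{BDS}, for such a grading the group $R_u(Q)$ acts on $\fg$ as $\exp\ad(\fg_1\oplus\fg_2)$. Since $P=AH$ is dense in $Q$, the group $H$ is dense in $C$. So it acts non-trivially on the abelianization $\fg_1$ of $R_u(Q)$, and it does not act on $A$ by inner automorphisms only. Lemma~\ref{le:red} applies with $V=\fg$ and $\fl_0=\ad\fg$. We obtain $\M\cong\M(\A)$, where $L=K(\A)$ is an irreducible subquotient of the $\FF G$-module $\fg$.

The image $\Lambda$ of $\FF G$ in $\End_\FF(L)$ is a quotient of a subring of $\End_\Omega(\fg)$. So it is a primitive ring satisfying a polynomial identity. By Kaplansky's theorem, $\Lambda$ and $L$ are finite-dimensional over the center $k$ of $\Lambda$, which is a field. As $\Lambda$ contains $\ad L$, the bracket and the grading of $L$ are $k$-linear. Applying Theorem~\ref{th:AF} over $k$, we may take $\A$ finite-dimensional over $k$.
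\end{proof}

\section{A Moufang set with free root groups}\label{se:5}

Nilpotency in Theorem~\ref{th:C} is not automatic.

\begin{theorem}\label{th:D}
There is a proper Moufang set whose little projective group and root groups are free of countably infinite rank. Its root groups are torsion-free and its little projective group embeds in $\SL_2(\ZZ)$, but it is not structurable.
\end{theorem}

We build a doubly transitive action by extending partial actions. Tent and Ziegler \cite{TZ} used this method for sharply doubly transitive groups, following the free construction of \cite{RST}. Here we arrange instead that the stabilizer of two points is a non-trivial retract of the stabilizer of one point.

\begin{construction}\label{co:free}
Let $\Phi$ be the free group on $t_0,t_1,t_2,\dots$. At each stage we have a finite set $X$, and each $t_j$ is a partial injection of $X$; all but finitely many are empty. Let $\Delta$ be the graph whose vertices are the two-element subsets of $X$. It has one edge labelled $t_j$ from $\{x,y\}$ to $\{t_jx,t_jy\}$ whenever $t_jx$ and $t_jy$ are defined.

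We start with $X=\{0,\infty\}$, with $t_0$ the transposition and all other $t_j$ empty. Then $\Delta$ is a single loop. We use two operations.
\begin{enumerate}[(1)]
\item If $t_j^{\epsilon}x$ is undefined, where $\epsilon=\pm1$, adjoin a new point $x'$ and put $t_j^{\epsilon}x=x'$. The new edges join old vertices $\{x,y\}$ to the pairwise distinct new vertices $\{x',t_j^\epsilon y\}$.
\item If $\{x,y\}$ is not in the component of $\{0,\infty\}$, choose an empty $t_j$ and put $t_j0=x$, $t_j\infty=y$. This adds one edge, which joins two different components.
\end{enumerate}
Neither operation creates a cycle. There are countably many tasks, so we can order the operations such that in the limit every $t_j$ is a permutation of an infinite set $X$ and $\Delta$ is connected. The initial loop is then the only cycle of $\Delta$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{th:D}]
The graph $\Delta$ of Construction~\ref{co:free} is the Schreier graph of $\Phi$ on two-element subsets of $X$. So $\Phi$ is transitive on these subsets, and the stabilizer of $\{0,\infty\}$ is $\pi_1(\Delta)=\langle t_0\rangle$. Since $t_0$ interchanges $0$ and $\infty$, the action on $X$ is doubly transitive, and $\Phi_{\infty,0}=\langle t_0^2\rangle$. The action is faithful, because $\langle t_0\rangle$ contains no non-trivial normal subgroup of $\Phi$.

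The stabilizer $\Phi_\infty$ is the fundamental group of the Schreier graph of $\Phi$ on $X$. Count, with signs, how often a closed path traverses the edge labelled $t_0$ from $\infty$ to $0$. This defines a homomorphism $\chi\colon\Phi_\infty\to\ZZ$. The path $t_0^2$ consists of this edge and the distinct edge labelled $t_0$ from $0$ to $\infty$, so $\chi(t_0^2)=1$. Hence $A=\ker\chi$ is a normal complement of $\Phi_{\infty,0}$ in $\Phi_\infty$, and it acts regularly on $X\setminus\{\infty\}$. The groups $U_{g\infty}=gAg^{-1}$ therefore form a Moufang set.

Its little projective group $G\leq\Phi$ is torsion-free. An element of $G$ interchanging two points has a non-trivial square, which fixes both. So the Moufang set is proper.

The free group $\Phi_\infty=A\rtimes\ZZ$ is not cyclic, since $A\neq1$. A non-trivial normal subgroup of a non-cyclic free group has infinite rank if its index is infinite, or if the ambient group has infinite rank. This applies to $A$ in $\Phi_\infty$ and to $G$ in $\Phi$. Countable free groups embed in $\SL_2(\ZZ)$. Finally, the root groups of a structurable Moufang set are nilpotent, so this one is not structurable.
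\end{proof}

\begin{thebibliography}{BDSm}

\bibitem[ABS]{ABS} H.~Azad, M.~Barry, G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[AF]{AF} B.~N. Allison, J.~R. Faulkner, \emph{Elementary groups and invertibility for Kantor pairs}, Comm. Algebra \textbf{27} (1999), 519--556.

\bibitem[Al]{Al} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra \textbf{7} (1979), 1835--1875.

\bibitem[BDS]{BDS} L.~Boelaert, T.~De~Medts, A.~Stavrova, \emph{Moufang sets and structurable division algebras}, Mem. Amer. Math. Soc. \textbf{259} (2019); arXiv:1603.00780.

\bibitem[BDSm]{BDSm} S.~Barbier, T.~De~Medts, M.~Smet, \emph{Operator Kantor pairs}, arXiv:2303.13208.

\bibitem[BT]{BT} A.~Borel, J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. \textbf{12} (1971), 95--104.

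\bibitem[DS]{DS} T.~De~Medts, Y.~Segev, \emph{A course on Moufang sets}, Innov. Incidence Geom. \textbf{9} (2009), 79--122.

\bibitem[DW]{DW} T.~De~Medts, R.~M. Weiss, \emph{Moufang sets and Jordan division algebras}, Math. Ann. \textbf{335} (2006), 415--433.

\bibitem[GG]{GG} E.~Garc\'{\i}a, M.~G\'omez Lozano, \emph{A note on a result of Kostrikin}, Comm. Algebra \textbf{37} (2009), 2405--2409.

\bibitem[Gr1]{Gr1} M.~Gr\"uninger, \emph{On cubic action of a rank one group}, arXiv:1106.2310.

\bibitem[Gr2]{Gr2} M.~Gr\"uninger, \emph{Special Moufang sets of finite dimension}, arXiv:2409.07445.

\bibitem[HKS]{HKS} C.~Hering, W.~M. Kantor, G.~M. Seitz, \emph{Finite groups with a split BN-pair of rank 1. I}, J. Algebra \textbf{20} (1972), 435--475.

\bibitem[Ja]{Ja} N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

\bibitem[Kh]{Kh} E.~I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

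\bibitem[Ko]{Ko} A.~I. Kostrikin, \emph{Around Burnside}, Springer, 1990.

\bibitem[RST]{RST} E.~Rips, Y.~Segev, K.~Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[Sh]{Sh} E.~Shult, \emph{On a class of doubly transitive groups}, Illinois J. Math. \textbf{16} (1972), 434--445.

\bibitem[Sm]{Sm} M.~Smet, \emph{Hermitian cubic norm structures and groups of relative rank one}, arXiv:2506.14509.

\bibitem[St]{St} A.~Stavrova, \emph{5-graded simple Lie algebras, structurable algebras, and Kantor pairs}, J. Algebra \textbf{611} (2022), 561--588.

\bibitem[Ti]{Ti} F.~G. Timmesfeld, \emph{Abstract root subgroups and simple groups of Lie type}, Birkh\"auser, 2001.

\bibitem[TZ]{TZ} K.~Tent, M.~Ziegler, \emph{Sharply 2-transitive groups}, Adv. Geom. \textbf{16} (2016), 131--134.

\end{thebibliography}

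\end{document}
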